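\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=1.10in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname*{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Gradient regularity for degenerate nonlocal equations]
{Gradient H\"older regularity for degenerate nonlocal equations
with gradient dependent kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

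\begin{abstract}
We prove that every bounded viscosity solution of
$\partial_tu=|\nabla u|^\gamma\I(\nabla u,\delta^2u)+f$ has a locally
H\"older continuous spatial gradient. Here $\gamma\ge0$, $f$ is bounded,
and $\I$ is a nonlocal Isaacs operator of any order $2s\in(1,2)$. Its
kernels may vanish on large sets and may depend on the gradient,
discontinuously at zero. This settles the question of $C^{1,\alpha}$
regularity for the nonlocal $p$-Laplacian of Bjorland, Caffarelli and
Figalli. It also removes the assumption that the order is close to two
from the $C^{1,\alpha}$ theory of degenerate fully nonlinear nonlocal
equations. For $|\nabla u|^\gamma(-\Delta)^su=f$ with $\gamma>0$, we
obtain the optimal exponent $\alpha=(2s-1)/(1+\gamma)$.

The proof rests on a Liouville theorem for ancient solutions with bounded
gradient and on an estimate that is uniform in the slope of an affine
approximation. Both come from a doubling of variables in which the jumps
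of the two points are rearranged along parallel lines.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

Let $n\ge1$, $1/2<s<1$, and $\gamma\ge0$. We study viscosity solutions of
\begin{equation}\label{eq:main}
 \partial_tu=|\nabla u|^\gamma\,\I(\nabla u,\delta^2u)+f
 \qquad\text{in }\Cyl_1,
\end{equation}
where $\Cyl_r:=B_r\times(-r^{2s},0]$. At a point $(x,t)$, the symbol
$\delta^2u$ stands for the function
$z\mapsto u(x+z,t)+u(x-z,t)-2u(x,t)$, and
\begin{equation}\label{eq:isaacs}
 \I(q,g)=\inf_i\sup_j\int_{\R^n}g(z)\,k_{ij}(q,z)\dd\nu(z),
 \qquad d\nu(z):=\frac{dz}{|z|^{n+2s}} .
\end{equation}
The index sets are arbitrary. The coefficients belong to the class
$\K=\K(\lambda,\Lambda)$ of functions $k$, measurable in $z$, such that
for all $q,q'\in\R^n\setminus\{0\}$ and $R>0$,
\begin{equation}\label{eq:class}
 0\le k\le\Lambda,\qquad
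 \fint_{B_R}k(q,z)\dd z\ge\lambda>0,\qquad
 \fint_{B_R}|k(q,z)-k(q',z)|\dd z\le\Lambda\frac{|q-q'|}{|q|}.
\end{equation}
Stationary solutions are included, and our results are new for them as well.

Two equations motivate this setting. The first has $n\ge2$, $\gamma=0$,
and the single coefficient
\begin{equation}\label{eq:bcf}
 k(q,z)=\mathbf 1_E\Bigl(\frac{|q\cdot z|}{|q||z|}\Bigr),
\end{equation}
where $E\subset[0,1]$ is an interval of positive length. A rotation by a
small angle changes a spherical cap by a set of proportionally small
measure, so \eqref{eq:class} holds. For $E=[c_p,1]$ this is the nonlocal
$p$-Laplacian, $2\le p<\infty$, that Bjorland, Caffarelli and Figalli
\cite{BCF} derived from a tug-of-war game. After normalization it
converges to the normalized $p$-Laplacian as $s\to1$. Intervals
$E=[0,c_p]$ correspond to $1<p<2$. The second equation is
\begin{equation}\label{eq:degenerate}
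 -|\nabla u|^\gamma\,\I(\delta^2u)=f,
\end{equation}
where $\gamma>0$ and the coefficients $\lambda\le k_{ij}\le\Lambda$ do not
depend on $q$. It was studied by dos Prazeres and Topp \cite{DT}.

For the corresponding second order equations, gradient regularity is well
established. It goes back to Ural'tseva \cite{Ur} for $p$-harmonic
functions. The equation $|\nabla u|^\gamma F(D^2u)=f$ was treated by
Imbert and Silvestre \cite{IS}, with sharp exponents in \cite{ART}, and
the parabolic equations of $p$-Laplace type in nondivergence form were
treated in \cite{JS,IJS}. For nonlocal Isaacs equations with no dependence
on the gradient, $C^{1,\alpha}$ estimates are due to Caffarelli and
Silvestre \cite{CS}, and were extended to rougher kernels in
\cite{Kr,Se,SS}.

Much less is known when the gradient enters a nonlocal operator. The paper
\cite{BCF} gives a H\"older estimate for the solution itself, while its
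higher regularity results need further assumptions on the kernels. For
\eqref{eq:degenerate}, Lipschitz estimates were proved in \cite{DT}, and
$C^{1,\alpha}$ estimates were proved there when $2s$ is sufficiently close
to $2$. The gradient estimates of Fang, R\u adulescu and Zhang \cite{FRZ}
for a wider class of degenerate equations use the same restriction.
Ara\'ujo, dos Prazeres and Topp \cite{ADT} construct $C^{1,\alpha}$
solutions of Dirichlet problems of this type, and show that such problems
may have several solutions. To our knowledge, it has remained open whether
solutions are $C^1$ in the case \eqref{eq:bcf}, and whether all solutions
of \eqref{eq:degenerate} are $C^1$ for every $s\in(1/2,1)$.

The obstruction lies at the critical points of $u$. A solution of
$|\nabla u|^\gamma F(D^2u)=0$ also solves $F(D^2u)=0$, and the proof in
\cite{IS} depends on this fact. The nonlocal analogue is false: every
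bounded continuous function that vanishes in $B_1$ solves
$|\nabla u|^\gamma(-\Delta)^su=0$ there. This is why the arguments of
\cite{DT,FRZ} pass to the limit $s\to1$. In the case \eqref{eq:bcf}, the
coefficient is discontinuous at $q=0$, so it cannot be frozen near a
critical point.

A related difficulty was recently overcome for the variational fractional
$p$-Laplacian, which is a different operator. Giovagnoli, Jesus and
Silvestre \cite{GJS1,GJS2} treated the degenerate case by a De Giorgi
iteration for the derivatives. Zhang \cite{Zh} treated the singular case
by reducing the problem to a Liouville theorem for globally Lipschitz
solutions. We adapt Zhang's reduction to \eqref{eq:main}, which has no
variational structure.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $1/2<s<1$, and $\gamma\ge0$, and let $\I$ satisfy
\eqref{eq:isaacs} and \eqref{eq:class}. There is $\alpha_0\in(0,1)$,
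depending only on $n,s,\gamma,\lambda,\Lambda$, with the following
property. If $f$ is bounded and $u\in C(\R^n\times(-1,0])$ is a bounded
viscosity solution of \eqref{eq:main}, then $u$ is differentiable in $x$
in $\Cyl_{1/2}$, and
\begin{equation}\label{eq:estimate}
 |\nabla u(x,t)|\le C,\qquad
 |\nabla u(x,t)-\nabla u(y,\tau)|
 \le C\bigl(|x-y|+|t-\tau|^{\frac1{2s}}\bigr)^{\alpha_0}
\end{equation}
for $(x,t),(y,\tau)\in\Cyl_{1/2}$. The constant $C$ depends only on
$n,s,\gamma,\lambda,\Lambda$ and on upper bounds for $\|u\|_{L^\infty}$
and $\|f\|_{L^\infty}$.
\end{theorem}

If $u$ is stationary, or if $\gamma=0$, homogeneity shows that $C$ can be
taken to be a structural multiple of
$\|u\|_{L^\infty}+\|f\|_{L^\infty}^{1/(1+\gamma)}$. For the model case of
\eqref{eq:degenerate} we also determine the best exponent.

\begin{theorem}\label{thm:sharp}
Let $n\ge1$, $1/2<s<1$, $\gamma>0$, and $\alpha=\frac{2s-1}{1+\gamma}$.
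Every bounded viscosity solution $u\in C(\R^n)$ of
$|\nabla u|^\gamma(-\Delta)^su=f$ in $B_1$ satisfies
\[
 \|u\|_{C^{1,\alpha}(B_{1/2})}
 \le C(n,s,\gamma)\Bigl(\|u\|_{L^\infty(\R^n)}
 +\|f\|_{L^\infty(B_1)}^{\frac1{1+\gamma}}\Bigr).
\]
The exponent $\alpha$ cannot be increased.
\end{theorem}

\begin{remark}
For $s\le1/2$, the conclusion of Theorem~\ref{thm:main} already fails for
$(-\Delta)^su=f$ with $f$ bounded. The exponent $\alpha_0$ comes from a
compactness argument and is not explicit. We do not claim uniformity as
$s\to1$, and we do not treat $\gamma<0$ or the case $p=\infty$.
\end{remark}

\begin{remark}
Suppose that $\I(\nabla u,\delta^2u)=0$ is imposed only for test functions
with nonzero gradient. Then $u$ is a stationary solution of
\eqref{eq:main} with $\gamma=1$ and $f=0$, so Theorem~\ref{thm:main}
applies. For $n=1$, the theorem also covers
$\partial_tu+|u_x|^\gamma(-\Delta)^su=0$, with no monotonicity assumption
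on $u$. This is the integrated form of the dislocation and porous medium
models of \cite{BKM,STV}, in which $u_x$ is the density.
\end{remark}

We now outline the proof and indicate where its ideas come from. The
overall scheme is that of \cite{Zh}. One subtracts an affine function,
normalizes the remainder, and looks for estimates that do not depend on
the normalized slope $Q$. If $|Q|\to\infty$, the limit equation is
nondegenerate. If $Q$ stays bounded, it is not, and one needs to know that
entire Lipschitz solutions are affine. We also take from \cite{Zh} the two
rigidity principles behind this Liouville theorem. A solution whose
Lipschitz constant is attained by a pair of points is affine
(Lemma~\ref{lem:secant}), and a solution with an affine blow-down is affine.

In \cite{Zh} these principles are connected through recurrence under
dilations, energy estimates, and a weak Harnack inequality for the
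linearized equation. No such linearization is available for
\eqref{eq:main}. We prove instead that a secant of almost maximal slope,
however short, forces the existence of another one of definite length
(Lemma~\ref{lem:long}). The Lipschitz constant is therefore attained in
every blow-down.

The tool for this step is Proposition~\ref{prop:coupling}, a form of the
Ishii--Lions method \cite{IL}. The usual nonlocal form of that method
\cite{BCI,BCCI} uses jumps in a thin cone around the segment joining the
two points. Our kernels may vanish on that cone. Moreover, we need a gain
that is linear in the concavity of the test function, and a thin cone does
not provide one. We therefore couple the jumps by exchanging them along
lines parallel to the segment. Couplings of L\'evy measures were used for
comparison principles in \cite{GMS}. The same proposition shows that a
solution close to an affine function has almost constant gradient,
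uniformly in $Q$ (Lemma~\ref{lem:flat}). This use of the Ishii--Lions
method follows \cite{IS} and the second stage of \cite{GJS1}.

Theorem~\ref{thm:sharp} requires a Liouville theorem for solutions of
faster growth. We prove it from the identity
$(-\Delta)^{1-s}(-\Delta)^s=-\Delta$, which Silvestre \cite{Si} used for
the obstacle problem. We then apply a blow-up argument of the type
introduced in \cite{Se}.

Section~\ref{sec:prelim} defines the solution classes and proves the
criterion for affine solutions. Section~\ref{sec:slopes} contains the
coupling, the estimates that are uniform in the slope, and the compactness
result. The Liouville theorem is proved in Section~\ref{sec:liouville},
Theorem~\ref{thm:main} in Section~\ref{sec:iteration}, and
Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries and extremal secants}
\label{sec:prelim}

This section introduces the equation shifted by a slope $Q$ and derives an
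inequality at maximum points in doubled variables. We then show that a
Lipschitz ancient solution is affine up to any time at which its Lipschitz
constant is attained.

\subsection{Notation and the shifted equation}

Constants $c,C>0$ depend only on $n,s,\gamma,\lambda,\Lambda$, unless
another dependence is indicated. Time intervals have the form
$J=(T_0,T_1]$. A bound on $\nabla v$ in $B\times J$ means that
$v(\cdot,t)$ is locally Lipschitz and satisfies the bound almost
everywhere in $B$, for every $t\in J$.

It is convenient to use a class of operators that is closed under limits.
A map $\I:(\R^n\setminus\{0\})\times L^1(\nu)\to\R$ is called
\emph{admissible} if it is positively homogeneous of degree one in its
second argument and
\begin{equation}\label{eq:admissible}
 \I(q_1,g_1)-\I(q_2,g_2)
 \le\sup_{k\in\K}\int\bigl(k(q_1,z)g_1(z)-k(q_2,z)g_2(z)\bigr)\dd\nu(z).
\end{equation}
The operators \eqref{eq:isaacs} are admissible. An admissible operator is
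nondecreasing and $\Lambda$-Lipschitz in $g$, and
\begin{equation}\label{eq:pucci}
 -\Lambda\int g_-\dd\nu\le\I(q,g)\le\Lambda\int g_+\dd\nu .
\end{equation}
Fix $g\in L^1(\nu)$ and approximate $g(z)|z|^{-n-2s}$ in $L^1(\R^n)$ by
bounded functions with compact support. Then \eqref{eq:class} gives
\begin{equation}\label{eq:equicont}
 |\I(q,g)-\I(q',g)|\to0\quad\text{as }\frac{|q-q'|}{|q|}\to0,
 \quad\text{uniformly in }q\text{ and }\I.
\end{equation}
The space $L^1(\nu)$ is separable. By the Arzel\`a--Ascoli theorem, every
sequence of admissible operators therefore has a subsequence that converges
pointwise to an admissible operator.

For $Q,q\in\R^n$, put
\[
 a_Q(q):=\Bigl(\frac{|q|}{1+|Q|}\Bigr)^\gamma,\qquad 0^0:=1 .
\]

\begin{definition}\label{def:class}
Let $\Omega\subset\R^n$ be open, $Q\in\R^n$, and $F\ge0$. Let
$v\in C(\R^n\times J)$ satisfy $|v|\le C(1+|x|)^{\sigma}$ for some
$\sigma<2s$, locally uniformly in time. We write
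$v\in\Sol_Q(F;\Omega\times J)$ if there is an admissible $\I$ with the
following property.

Let $B_\varrho(x_0)\subset\Omega$ and $t_0\in J$. Suppose that a $C^2$
function $\varphi$ equals $v$ at $(x_0,t_0)$ and satisfies $\varphi\ge v$
in $B_\varrho(x_0)\times(t_0-\eps,t_0]$ for some $\eps>0$. At $(x_0,t_0)$,
let $q=Q+\nabla\varphi$, let $g=\delta^2\varphi$ in $B_\varrho$, and let
$g=\delta^2v$ outside $B_\varrho$. Then
\[
 \partial_t\varphi(x_0,t_0)\le a_Q(q)\,\I(q,g)+F\bigl(1+a_Q(q)\bigr).
\]
If instead $\varphi\le v$, the reverse inequality holds with $-F$ in place
of $F$. When $q=0$, the number $\I(q,g)$ is replaced by the upper bound in
\eqref{eq:pucci} in the first case and by the lower bound in the second.
\end{definition}

This convention at $q=0$ is weaker than the usual ones. Testing only for
$t\le t_0$ is equivalent to testing in a full neighborhood, by the standard
penalization $\eps/(t_0-t)$. Thus a viscosity solution of \eqref{eq:main}
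belongs to $\Sol_0(\|f\|_{L^\infty};\Cyl_1)$. We prove
Theorem~\ref{thm:main} for every bounded $u\in\Sol_0(F;\Cyl_1)$. An element
of $\Sol_0(0;\R^n\times(-\infty,0])$ is called an \emph{ancient solution}.

The classes are invariant under translations, addition of constants, and
the map $(v,Q)\mapsto(-v,-Q)$. We use two further operations.

\emph{Rescaling.} Let $v\in\Sol_Q(F)$, $r,H>0$, and $\xi\in\R^n$. Set
\begin{equation}\label{eq:scaling}
 w(x,t)=\frac{v(rx,\vartheta r^{2s}t)-\xi\cdot rx}{rH},\qquad
 Q'=\frac{Q+\xi}H,\qquad
 \vartheta=\Bigl(\frac{1+|Q|}{H+|Q+\xi|}\Bigr)^\gamma .
\end{equation}
The operator $r^{2s}\I(Hq,g(\cdot/r))$ is admissible, and
$a_{Q'}(q/H)=\vartheta a_Q(q)$. Hence, in the rescaled domain,
\begin{equation}\label{eq:scaled-class}
 w\in\Sol_{Q'}\bigl(\max\{1,\vartheta\}\,r^{2s-1}H^{-1}F\bigr).
\end{equation}

\emph{Truncation.} Let $\chi\in C_c^\infty(\R^n)$ equal one in a
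neighborhood of $\overline\Omega$. Since $\I$ is Lipschitz in $g$, every
$v\in\Sol_Q(F;\Omega\times J)$ satisfies
\begin{equation}\label{eq:cutoff}
 \chi v\in\Sol_Q(F+C_{\chi,\Omega}T;\Omega\times J),\qquad
 T:=\sup_{t\in J}\int_{\R^n}\frac{|v(y,t)|}{(1+|y|)^{n+2s}}\dd y .
\end{equation}

\subsection{An inequality at two points}

Given $v$ and a point $(\bar x,\bar y,\bar t)$, we write $X$ and $Y$ for
the functions $\delta^2v$ at $(\bar x,\bar t)$ and at $(\bar y,\bar t)$.
Suppose that $v(x,\bar t)-v(y,\bar t)-\Psi(x,y,\bar t)$ attains its maximum
over $\R^{2n}$ at $(\bar x,\bar y)$. Then, for all $z,z'\in\R^n$,
\begin{equation}\label{eq:XY}
 X(z)-Y(z')\le\Psi(\bar x+z,\bar y+z',\bar t)
 +\Psi(\bar x-z,\bar y-z',\bar t)-2\Psi(\bar x,\bar y,\bar t).
\end{equation}
The choices $z'=0$ and $z=0$ bound $X$ and $-Y$ separately. In doing so we
use the elementary inequality
\begin{equation}\label{eq:norm}
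 |h+z|+|h-z|-2|h|\le\min\bigl\{|z|^2/|h|,\,2|z|\bigr\}.
\end{equation}

\begin{lemma}\label{lem:two}
There is $\eta_0\in(0,1/2)$ with the following property. Let
$v\in\Sol_Q(F;\Omega\times J)$. Suppose that $v(x,t)-v(y,t)-\Psi(x,y,t)$
has a local maximum at
$(\bar x,\bar y,\bar t)\in\Omega\times\Omega\times J$ relative to
$\{t\le\bar t\}$, and that $\Psi$ is $C^2$ near this point. At this point,
put $q_1=Q+\nabla_x\Psi$, $q_2=Q-\nabla_y\Psi$, and $a=a_Q(q_1)$. Assume
that $q_1\ne0$ and
\[
 |q_1-q_2|\le\eta|q_1|,\qquad
 \max\{X(z),-Y(z)\}\le A\min\{|z|^2/r,|z|\}\quad(z\in\R^n),
\]
where $0\le\eta\le\eta_0$ and $A,r>0$. Then, for every small $\varrho>0$,
there is a function $k_\varrho$ with
\begin{equation}\label{eq:k0}
 0\le k_\varrho\le\Lambda,\qquad
 \fint_{B_R}k_\varrho\dd z\ge\frac\lambda2\quad(R>0),
\end{equation}
such that, as $\varrho\to0$,
\begin{equation}\label{eq:two}
 \partial_t\Psi(\bar x,\bar y,\bar t)
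 \le a\int_{|z|>\varrho}(X-Y)k_\varrho\dd\nu
 +Ca\eta Ar^{1-2s}+CF(1+a)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Adding $|x-\bar x|^4+|y-\bar y|^4+|t-\bar t|^2$ to $\Psi$, we may assume
that the maximum is strict. For small $\varrho$, maximize
\[
 v(x,t)-v(y,t')-\Psi(x,y,t)-j(t-t')^2
\]
over $\overline B_{2\varrho}(\bar x)\times\overline B_{2\varrho}(\bar y)
\times[\bar t-\varrho,\bar t]^2$. The maximum points converge to
$(\bar x,\bar y,\bar t,\bar t)$ as $j\to\infty$. We apply
Definition~\ref{def:class} with radius $\varrho$, from above in $(x,t)$
and from below in $(y,t')$, and subtract. The time derivatives of the
penalization cancel. By \eqref{eq:equicont} and dominated convergence, the
limit $j\to\infty$ gives
\[
 \partial_t\Psi\le a\,\I(q_1,g_1)-a_Q(q_2)\,\I(q_2,g_2)+CF(1+a).
\]
Here $g_1=X$ and $g_2=Y$ outside $B_\varrho$, while $|g_i|\le C_\Psi|z|^2$
in $B_\varrho$. By homogeneity and \eqref{eq:admissible}, there is
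$k\in\K$, depending on $\varrho$, such that
\[
 \partial_t\Psi\le a\int_{|z|>\varrho}(k_1X-k_2Y)\dd\nu+CF(1+a)+o(1),
\]
where $k_1=k(q_1,\cdot)$ and $k_2=(|q_2|/|q_1|)^\gamma k(q_2,\cdot)$.

By \eqref{eq:class}, $\fint_{B_R}|k_1-k_2|\le C\eta$ for every $R$. Thus
$k_\varrho:=\min\{k_1,k_2\}$ satisfies \eqref{eq:k0} if $\eta_0$ is small.
Moreover,
\[
 k_1X-k_2Y\le k_\varrho(X-Y)+A|k_1-k_2|\min\{|z|^2/r,|z|\}.
\]
The function $\min\{|z|^2/r,|z|\}|z|^{-n-2s}$ is radially decreasing, so it
is a superposition of characteristic functions of centered balls. Its
integral is $Cr^{1-2s}$, because $1<2s<2$. The last term therefore
contributes at most $C\eta Ar^{1-2s}$ to the integral.
\end{proof}

\subsection{Rigidity of extremal secants}

The next lemma is the counterpart of \cite[Lemma~2.3]{Zh}. Our kernels do
not have full support, and the equality must also be propagated backward
in time.

\begin{lemma}\label{lem:secant}
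Let $V$ be an ancient solution with $|\nabla V|\le1$. Suppose that
$V(y_0+h,t_0)-V(y_0,t_0)=|h|$ for some $y_0\in\R^n$, $h\ne0$, and
$t_0\le0$. Put $e=h/|h|$. Then $V(x,t)-e\cdot x$ is constant in
$\R^n\times(-\infty,t_0]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the time $t_0$.}
Let $w(y)=|h|-V(y+h,t_0)+V(y,t_0)\ge0$. The set $Z=\{w=0\}$ is closed and
nonempty. Suppose that some $y_*$ lies outside $Z$. Let $\bar y\in Z$ be a
nearest point to $y_*$, and put $d=|y_*-\bar y|$.

By \eqref{eq:XY} and \eqref{eq:norm}, Lemma~\ref{lem:two} applies at
$(\bar y+h,\bar y,t_0)$ with $\Psi=|x-y|$, $q_1=q_2=e$, and $\eta=0$.
It gives
\begin{equation}\label{eq:contact}
 \int_{|z|>\varrho}\bigl(w(\bar y+z)+w(\bar y-z)\bigr)k_\varrho\dd\nu
 \longrightarrow0\qquad(\varrho\to0).
\end{equation}
For $R>0$, consider the compact set
$D=\{z\in\overline B_R:|z\cdot(y_*-\bar y)|\ge R^2\}$, which does not
contain the origin. If $z\in D$, one of the points $\bar y\pm z$ lies in
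$B_d(y_*)$, where $w>0$. Hence $w(\bar y+z)+w(\bar y-z)$ has a positive
minimum on $D$. Also $|B_R\setminus D|\le C(R/d)|B_R|$. For a fixed small
$R$, \eqref{eq:k0} therefore gives $\int_Dk_\varrho\dd z\ge\lambda|B_R|/4$.
This contradicts \eqref{eq:contact}, so $Z=\R^n$.

For $x,y\in\R^n$ and $j\in\mathbb N$, it follows that
\[
 V(x,t_0)-V(y,t_0)=V(x+jh,t_0)-V(y,t_0)-j|h|\le|x-y+jh|-j|h| .
\]
The right side tends to $e\cdot(x-y)$. Exchanging $x$ and $y$, we see that
$V(x,t_0)-e\cdot x$ is constant.

\emph{Step 2: earlier times.}
Let $t_1<t_0$, and suppose that $V(x,t_1)-e\cdot x$ is not constant. The
function
\[
 G(x,y,t)=|x-y|+|x-y-e|^2-V(x,t)+V(y,t)
\]
satisfies $G\ge|x-y-e|^2$. By Step~1, it vanishes at $(e,0,t_0)$ and is
everywhere positive at $t=t_1$. For $M>0$, put
$\zeta(y,t)=\exp(M(t_0-t))(1+|y|^2)^{-1/2}$, and consider
\[
 \eps\bigl(\zeta(y,t)-\tfrac12\bigr)-G(x,y,t)
 \qquad\text{on }\R^{2n}\times[t_1,t_0].
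\]
This function is positive at $(e,0,t_0)$. For $\eps\le1$, it is positive
only within a compact set independent of $\eps$. If $\eps$ is small, its
maximum is therefore attained at a point $(\bar x,\bar y,\bar t)$ with
$\bar t>t_1$. Moreover, $\bar x-\bar y\to e$ as $\eps\to0$.

We apply Lemma~\ref{lem:two} with $\Psi=|x-y|+|x-y-e|^2-\eps\zeta$. Write
$m=\eps\zeta(\bar y,\bar t)$. As $\eps\to0$, we have $m\to0$ and
$q_1\to e$. Furthermore, $|q_1-q_2|\le m$ and $\partial_t\Psi=Mm$. From
\eqref{eq:XY}, \eqref{eq:norm}, the positivity of $\zeta$, and
$|\nabla V|\le1$, we obtain
\[
 X-Y\le Cm\min\{|z|^2,1\},\qquad
 \max\{X,-Y\}\le C\min\{|z|^2,|z|\}.
\]
For small $\eps$, \eqref{eq:two} now yields $Mm\le Cm$, with $C$
independent of $M$. This is impossible if $M>C$.

Thus $V(x,t)=e\cdot x+c(t)$ for $t\le t_0$. Test functions of the form
$e\cdot x+\varphi(t)$ have $g=0$. Hence $c'=0$ in the viscosity sense, and
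$c$ is constant.
\end{proof}

\section{Estimates uniform in the slope and affine limits}
\label{sec:slopes}

We first prove the main estimate in doubled variables. From it we deduce
Lipschitz continuity and a gradient bound for solutions that are close to
an affine function. The section ends with a compactness result that covers
both bounded and unbounded slopes.

\subsection{Coupling along lines}

\begin{proposition}\label{prop:coupling}
Let $v\in\Sol_Q(F;\Omega\times J)$. Let $\phi:[0,\infty)\to[0,\infty)$ be
concave and nondecreasing. Let $\psi\in C^2(\R^{2n+1})$ be nonnegative,
with $|D\psi|+|D^2\psi|\le N$. Suppose that
\begin{equation}\label{eq:doubled}
 v(x,t)-v(y,t)-\phi(|x-y|)-\psi(x,y,t)
\end{equation}
attains its maximum over $\R^{2n}\times J$ at a point
$(\bar x,\bar y,\bar t)$ with $\bar x,\bar y\in\Omega$ and
$0<r:=|\bar x-\bar y|\le1/2$. Put $e=(\bar x-\bar y)/r$ and
$\bar\psi=\psi(\bar x,\bar y,\bar t)$. Assume that $\phi$ is $C^2$ with
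$\phi''\le-\kappa<0$ on $[r/2,3r/2]$, and that
\begin{equation}\label{eq:nondeg}
 |Q+\phi'(r)e|\ge\theta\bigl(1+|Q|+\phi'(r)+N\bigr)
\end{equation}
for some $\theta>0$. Then
\begin{equation}\label{eq:coupling}
 \kappa r\le C_\theta\Bigl(\sqrt{N\bar\psi}+(N+F)r^{2s-1}\Bigr).
\end{equation}
The constant $C_\theta$ does not depend on $Q$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a common kernel.}
Let $q=Q+\phi'(r)e$ and $P=(2N\bar\psi)^{1/2}$. Since $\psi\ge0$, its
gradient at the maximum point has length at most $P$. Since
$\phi'(3r/2)\ge0$, we have $\kappa r\le2\phi'(r)\le2|q|/\theta$. This
proves \eqref{eq:coupling} if $4P\ge\eta_0|q|$.

Assume now that $\eta:=4P/|q|<\eta_0$, and let $\Psi=\phi(|x-y|)+\psi$.
In the notation of Lemma~\ref{lem:two},
\[
 |q_1|\ge|q|/2,\qquad|q_1-q_2|\le2P\le\eta|q_1|,\qquad
 a\ge(\theta/2)^\gamma .
\]
The graph of $\phi$ lies below its tangent line at $r$. Thus \eqref{eq:XY}
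and \eqref{eq:norm} show that the lemma applies with $A=C(\phi'(r)+N)$. By
\eqref{eq:nondeg}, $\eta A\le C_\theta P$. Dividing \eqref{eq:two} by $a$,
we get
\begin{equation}\label{eq:lower}
 -\int_{|z|>\varrho}(X-Y)k_\varrho\dd\nu
 \le C_\theta\bigl(Pr^{1-2s}+N+F\bigr)+o(1).
\end{equation}

\emph{Step 2: rearrangement of the jumps.}
Put
\[
 \mu(z)=(r/4)^{-n-2s}k_\varrho(z)\mathbf 1_{\{\varrho<|z|<r/4\}},
 \qquad\mu_*=\Lambda(r/4)^{-n-2s}.
\]
Then $0\le\mu\le\mu_*$. For small $\varrho$, \eqref{eq:k0} gives
$cr^{-2s}\le\int\mu\dd z\le Cr^{-2s}$. The measure
$k_\varrho\mathbf 1_{\{|z|>\varrho\}}d\nu-\mu\,dz$ lies between $0$ and
$\Lambda\nu$. By \eqref{eq:XY} with $z'=z$, we have
$X-Y\le CN\min\{|z|^2,|z|\}$. Therefore
\begin{equation}\label{eq:split}
 \int_{|z|>\varrho}(X-Y)k_\varrho\dd\nu\le\int(X-Y)\mu\dd z+CN .
\end{equation}

For $w\in e^\perp$, let $\mu_w(\tau)=\mu(w+\tau e)$ and
$m(w)=\int_\R\mu_w\dd\tau$. If $n=1$, integration over $e^\perp$ means
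evaluation at zero. Fubini's theorem gives
\begin{equation}\label{eq:exchange}
 \int(X-Y)\mu\dd z=\int_{\{m>0\}}\frac1{m(w)}\iint
 \bigl[X(w+\tau e)-Y(w+\tau'e)\bigr]
 \mu_w(\tau)\mu_w(\tau')\dd\tau\dd\tau'\dd w .
\end{equation}
The two jumps in this integral differ by $(\tau-\tau')e$. This vector is
parallel to $\bar x-\bar y$ and has length at most $r/2$. Hence
\eqref{eq:XY} gives
\[
 \begin{aligned}
 X(w+\tau e)-Y(w+\tau'e)
 &\le\phi(r+\tau-\tau')+\phi(r-\tau+\tau')-2\phi(r)+Nr^2\\
 &\le-\kappa(\tau-\tau')^2+Nr^2 .
 \end{aligned}
\]
Among densities bounded by $\mu_*$ with mass $m(w)$, the second moment
about $\tau'$ is smallest for the uniform density on an interval of length
$m(w)/\mu_*$ centered at $\tau'$. Thus
\[
 \int(\tau-\tau')^2\mu_w(\tau)\dd\tau\ge\frac{m(w)^3}{12\mu_*^2}.
\]
Since $m$ vanishes for $|w|\ge r/4$, H\"older's inequality yields
\[
 \frac1{\mu_*^2}\int m^3\dd w
 \ge\frac{c}{\mu_*^2r^{2(n-1)}}\Bigl(\int\mu\dd z\Bigr)^3\ge cr^{2-2s}.
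\]
We insert these bounds in \eqref{eq:exchange} and use $r^{2-2s}\le1$. This
gives
\[
 \int(X-Y)\mu\dd z\le-c\kappa r^{2-2s}+CN .
\]
Combining this with \eqref{eq:lower} and \eqref{eq:split}, letting
$\varrho\to0$, and multiplying by $r^{2s-1}$, we obtain
\eqref{eq:coupling}.
\end{proof}

\subsection{Lipschitz estimates and flat solutions}

From now on, we fix
\[
 b:=\frac{2s-1}4\in\Bigl(0,\frac14\Bigr),\qquad
 \omega(r):=\int_0^r\Bigl(1-\frac12\min\{\tau,1\}^b\Bigr)\dd\tau .
\]
The function $\omega$ is concave, with $1/2\le\omega'\le1$, and
\begin{equation}\label{eq:omega}
 \omega''\le-cr^{b-1}\quad\text{on }[r/2,3r/2]\qquad(0<r\le1/2).
\end{equation}
For $R<R'$, choose a smooth function $\psi_0:\R^{n+1}\to[0,1]$ with bounded
derivatives that vanishes in $\Cyl_R$ and equals one in
$\{t\le0\}\setminus\Cyl_{R'}$. We write
$\psi_{R,R'}(x,y,t)=\psi_0(x,t)+\psi_0(y,t)$.

\begin{lemma}\label{lem:lip}
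If $u\in\Sol_0(F;\Cyl_1)$ and $|u|\le M$, then $|\nabla u|\le C(M,F)$ in
$\Cyl_{3/4}$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M$ and $F$. Consider
\eqref{eq:doubled} with $v=u$, $\phi(r)=Lr^{1/2}$, and
$\psi=2M\psi_{7/8,15/16}$. If the supremum is positive, it is attained with
$(\bar x,\bar t),(\bar y,\bar t)\in\Cyl_{15/16}$, $r>0$, and
$\phi(r)\le2M$. For large $L$, we have $r\le1/2$ and $\phi'(r)\ge1+N$. Thus
\eqref{eq:nondeg} holds with $\theta=1/2$, and \eqref{eq:coupling} gives
$Lr^{-1/2}\le C$. This is false for large $L$. The supremum is therefore
nonpositive, and $|u(x,t)-u(y,t)|\le C|x-y|^{1/2}$ in $\Cyl_{7/8}$.

We repeat the argument with $\phi=L\omega$ and $\psi=2M\psi_{3/4,7/8}$. At
a positive maximum, the first part gives
$\bar\psi\le u(\bar x,\bar t)-u(\bar y,\bar t)\le Cr^{1/2}$. By
\eqref{eq:coupling} and \eqref{eq:omega},
\[
 Lr^b\le C(r^{1/4}+r^{2s-1})\le Cr^b .
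\]
This is again false for large $L$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $A\ge1$, $0\le\beta<2s-1$, and $0<\eps<1$. There is
$\delta=\delta(A,\beta,\eps)>0$, independent of $Q$, such that the
following holds. Suppose that $v\in\Sol_Q(1;\Cyl_4)$ and
\[
 |\nabla v|\le A(1+|x|)^\beta\quad\text{in }\R^n\times(-4^{2s},0],
 \qquad|v|\le\delta\quad\text{in }\Cyl_4 .
\]
Then $|\nabla v|\le8\eps$ in $\Cyl_1$.
\end{lemma}

\begin{proof}
Assume $\delta\le1/2$. We multiply $v$ by a cutoff that is supported in
$B_4$ and equals one in $B_3$. By \eqref{eq:cutoff}, we may then suppose
that $v\in\Sol_Q(A';\Cyl_2)$, and that $|v|\le\delta$ and
$|\nabla v|\le A'$ everywhere, where $A'=A'(A,\beta)$.

Choose $L=\eps$ if $|Q|\ge2\eps$, and $L=8\eps$ otherwise. Consider
\eqref{eq:doubled} with $\phi=L\omega$ and $\psi=\psi_{1,3/2}$. If its
supremum is positive, then it is attained with both points in $\Cyl_{3/2}$,
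and
\[
 0<r\le4\delta/\eps,\qquad\bar\psi\le A'r .
\]
Since $L/2\le\phi'\le L$, the choice of $L$ gives
$|Q+\phi'(r)e|\ge\max\{\eps,|Q|/2\}$. Hence \eqref{eq:nondeg} holds with a
constant $\theta(\eps)$ that is independent of $Q$. For small $\delta$,
Proposition~\ref{prop:coupling} yields
\[
 r^b\le C(A,\beta,\eps)\,(r^{1/2}+r^{2s-1}).
\]
Thus $r\ge c(A,\beta,\eps)>0$, which contradicts $r\le4\delta/\eps$ if
$\delta$ is small. The supremum is therefore nonpositive, so
$|\nabla v|\le L$ in $\Cyl_1$.
\end{proof}

\subsection{Compactness for bounded and unbounded slopes}

\begin{lemma}\label{lem:time}
Let $v\in\Sol_Q(1;B_2\times J)$ and $|\nabla v|\le A(1+|x|)^\beta$ in
$\R^n\times J$, where $A>0$ and $0\le\beta<2s-1$. Then
\[
 |v(x,t)-v(x,t')|\le C(A,\beta)|t-t'|^{\frac1{2s}}
\]
for $x\in B_1$ and $t,t'\in J$ with $|t-t'|\le1$.
\end{lemma}

\begin{proof}
Let $t'<t$ and $\rho=(t-t')^{1/(2s)}$. In $B_2$ we have $|\nabla v|\le3A$.
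On $\overline B_\rho(x)\times[t',t]$, we compare $v$ with
\[
 \varphi(y,\tau)=v(x,t')+6A(\rho^2+|y-x|^2)^{1/2}+M\rho^{1-2s}(\tau-t').
\]
Suppose that $v-\varphi$ has a positive maximum at $(\bar y,\bar\tau)$.
Then $\bar\tau>t'$. The radial derivative of $\varphi$ exceeds $3A$ where
$|y-x|>\rho/\sqrt3$, so $|\bar y-x|\le\rho/\sqrt3$. We may thus use
Definition~\ref{def:class} with $\varrho=\rho/3$. We have
$a_Q(q)\le(1+6A)^\gamma$. Also $g\le CA|z|^2/\rho$ in $B_\varrho$, and
$g\le CA|z|(1+|z|)^\beta$ outside $B_\varrho$. By \eqref{eq:pucci},
$M\rho^{1-2s}\le C(A,\beta)\rho^{1-2s}$, which fails for large $M$. Hence
$v(x,t)\le v(x,t')+(6A+M)\rho$. The same argument applies to $-v$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $v_j\in\Sol_{Q_j}(F_j;\Cyl_{R_j})$ with $R_j\to\infty$, $F_j\to0$, and
$v_j(0,0)=0$. Suppose that $|\nabla v_j|\le A(1+|x|)^\beta$ in
$\R^n\times(-R_j^{2s},0]$, where $0\le\beta<2s-1$. Then a subsequence
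converges locally uniformly in $\R^n\times(-\infty,0]$ to a function $v$,
and one of the following holds.
\begin{enumerate}
\item[(i)] $Q_j\to Q$ and $v\in\Sol_Q(0;\R^n\times(-\infty,0])$.
\item[(ii)] $|Q_j|\to\infty$ and $v$ is an ancient solution for the
exponent $\gamma=0$.
\end{enumerate}
In both cases, if $v(x,t)=\xi\cdot x$ for some $\xi\in\R^n$, then
$\nabla v_j\to\xi$ uniformly in every $\Cyl_R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:time} and translation, the sequence is locally
equicontinuous, so a subsequence converges. Let $\I_j$ be the operator
associated with $v_j$. We may assume that $Q_j\to Q$ or $|Q_j|\to\infty$.
In the first case, we may also assume that $\I_j$ converges pointwise to an
admissible $\I$. In the second case, we do the same for the frozen
operators $(q,g)\mapsto\I_j(Q_j,g)$, which are admissible.

Let $\varphi$ touch $v$ from above at $(x_0,t_0)$ as in
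Definition~\ref{def:class}. Since $\I$ is monotone and continuous in $g$,
we may decrease $\varrho$ and assume that the contact is strict. Then
$\varphi+c_j$ touches $v_j$ from above at points $(x_j,t_j)\to(x_0,t_0)$.
The corresponding functions $g_j$ converge to $g$ in $L^1(\nu)$, by
dominated convergence and $1+\beta<2s$. Put
$q_j=Q_j+\nabla\varphi(x_j,t_j)$.

In the first case, $q_j\to q=Q+\nabla\varphi(x_0,t_0)$. We pass to the
limit in the inequality using \eqref{eq:equicont} if $q\ne0$, and using
\eqref{eq:pucci} if $q=0$. In the second case, $a_{Q_j}(q_j)\to1$ and
$|q_j-Q_j|/|Q_j|\to0$. Hence $\I_j(q_j,g_j)-\I_j(Q_j,g)\to0$ by
\eqref{eq:equicont}, and we can again pass to the limit. Test functions
from below are handled in the same way. This proves (i) and (ii).

Suppose finally that $v=\xi\cdot x$. We rescale $v_j$ by
\eqref{eq:scaling} with $H=1$ and a fixed $r>0$. The factors $\vartheta_j$
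lie between $(1+|\xi|)^{-\gamma}$ and $(1+|\xi|)^\gamma$. The rescaled
functions tend to zero uniformly in $\Cyl_4$, and for large $j$ they
satisfy the other assumptions of Lemma~\ref{lem:flat} with a fixed
constant. Their gradients therefore tend to zero uniformly in $\Cyl_1$.
Since $r$ is arbitrary, the last assertion follows.
\end{proof}

\section{The Liouville theorem for ancient Lipschitz solutions}
\label{sec:liouville}

We show here that an ancient solution with bounded gradient is affine.
The first step produces an extremal secant in every blow-down. The second
combines Lemma~\ref{lem:secant} with the last assertion of
Proposition~\ref{prop:compact}.

\subsection{From short secants to long secants}

The point of the next lemma is that $r_0$ does not depend on $\eps$.

\begin{lemma}\label{lem:long}
There is $r_0>0$ with the following property. Let $U$ be an ancient
solution with $|\nabla U|\le1$, and let $0<\eps\le1/4$. Suppose that
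\[
 U(x_0,t_0)-U(y_0,t_0)>(1-\eps)|x_0-y_0|
\]
for some $(x_0,t_0),(y_0,t_0)\in\Cyl_1$. Then there are
$\bar x,\bar y\in\overline B_{18}$ and $\bar t\in[-18,0]$ such that
\[
 |\bar x-\bar y|\ge r_0,\qquad
 U(\bar x,\bar t)-U(\bar y,\bar t)\ge(1-2\eps)|\bar x-\bar y| .
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\Theta:[0,\infty)\to[0,\infty)$ with bounded first
and second derivatives that vanishes on $[0,1]$ and satisfies
$\Theta(\tau)\ge3\tau-6$. Consider \eqref{eq:doubled} with $v=U$ and
\[
 \phi(r)=(1-2\eps)r+\eps\omega(r),\qquad
 \psi=\eps\bigl(\Theta(|x|)+\Theta(|y|)+\Theta(|t|)\bigr).
\]
Since $\phi(r)\le(1-\eps)r$, the function \eqref{eq:doubled} is positive at
$(x_0,y_0,t_0)$. Wherever it is positive, the bound $|\nabla U|\le1$ gives
$\psi\le2\eps|x-y|$, and hence $|x|+|y|+|t|\le18$. The maximum is thus
attained at a point $(\bar x,\bar y,\bar t)$ with $r=|\bar x-\bar y|>0$.
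This point has all the stated properties, except possibly the lower bound
on $r$.

Suppose that $r\le1/2$. We have $Q=0$, $F=0$, $N\le C\eps$, and
$1/2\le\phi'\le1$. Thus \eqref{eq:nondeg} holds with $\theta$ independent
of $\eps$. Moreover, $\bar\psi\le2\eps r$, and we may take
$\kappa=c\eps r^{b-1}$. Proposition~\ref{prop:coupling} gives
\[
 \eps r^b\le C\eps\,(r^{1/2}+r^{2s-1}).
\]
The factor $\eps$ cancels. Since $b<\min\{1/2,2s-1\}$, we conclude that
$r\ge r_0$.
\end{proof}

\subsection{Proof of the Liouville theorem}

\begin{theorem}\label{thm:liouville}
Let $\gamma\ge0$, and let $U$ be an ancient solution with bounded gradient.
Then $U(x,t)=c+\xi\cdot x$ for some $c\in\R$ and $\xi\in\R^n$.
\end{theorem}

\begin{proof}
If $\nabla U=0$, test functions depending only on $t$ show that $U$ is
constant. Otherwise, by \eqref{eq:scaling}, we may assume that $U(0,0)=0$
and
\begin{equation}\label{eq:unit}
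 \sup_{t\le0}\,\sup_{x\ne y}\frac{U(x,t)-U(y,t)}{|x-y|}=1 .
\end{equation}
The functions $U_R(x,t)=R^{-1}U(Rx,R^{2s}t)$ are ancient solutions with
$|\nabla U_R|\le1$. By Proposition~\ref{prop:compact}, there are
$R_j\to\infty$ such that $U_{R_j}$ converges locally uniformly to an
ancient solution $V$ with $|\nabla V|\le1$.

Fix $\delta>0$ and $0<\eps\le1/4$. By \eqref{eq:unit}, $U$ has a secant of
slope greater than $1-\eps$. For large $j$, the corresponding secant of
$U_{\delta R_j}$ lies in $\Cyl_1$. We apply Lemma~\ref{lem:long} to
$U_{\delta R_j}$, let $j\to\infty$, and then let $\eps\to0$. The secants
obtained in this way stay in a compact set and have length at least $r_0$.
Hence $\delta^{-1}V(\delta x,\delta^{2s}t)$ has a secant of slope one at a
time in $[-18,0]$.

By Lemma~\ref{lem:secant}, there is a unit vector $e$ such that
$V-e\cdot x$ is constant for $t\le-18\delta^{2s}$. Since $\delta$ is
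arbitrary and $V$ is continuous with $V(0,0)=0$, we get $V=e\cdot x$. The
last assertion of Proposition~\ref{prop:compact} now gives
\[
 \sup_{\Cyl_{R_j}}|\nabla U-e|=\sup_{\Cyl_1}|\nabla U_{R_j}-e|
 \longrightarrow0 .
\]
Thus $\nabla U=e$ everywhere, and Lemma~\ref{lem:secant} shows that
$U=e\cdot x$.
\end{proof}

\section{Improvement of the affine approximation and proof of
Theorem~\ref{thm:main}}
\label{sec:iteration}

We use Theorem~\ref{thm:liouville} to halve the distance from the gradient
to a constant, at a scale that is independent of $Q$. The iteration is
carried out for pairs $(v,Q)$ that satisfy
\begin{equation}\label{eq:state}
 v\in\Sol_Q(1;\Cyl_1),\qquad|\nabla v|\le1\ \text{ in }\Cyl_1,\qquad
 |\nabla v|\le4(1+|x|)^b\ \text{ in }\R^n\times(-1,0].
\end{equation}

\subsection{One step of the iteration}

\begin{proposition}\label{prop:improve}
There is $\rho_0\in(0,1)$ such that, whenever $(v,Q)$ satisfies
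\eqref{eq:state}, there is $\xi\in\overline B_1$ with
$|\nabla v-\xi|\le1/2$ in $\Cyl_{\rho_0}$.
\end{proposition}

\begin{proof}
Otherwise there are $\rho_j\to0$ and pairs $(v_j,Q_j)$ satisfying
\eqref{eq:state} for which the conclusion fails in $\Cyl_{\rho_j}$. Put
\[
 w_j(x,t)=\rho_j^{-1}\bigl(v_j(\rho_jx,\rho_j^{2s}t)-v_j(0,0)\bigr).
\]
Then $w_j\in\Sol_{Q_j}(\rho_j^{2s-1};\Cyl_{1/\rho_j})$. Moreover,
$|\nabla w_j|\le1$ in $\Cyl_{1/\rho_j}$, and $|\nabla w_j|\le4(1+|x|)^b$
for all $x$. Proposition~\ref{prop:compact} provides a subsequential limit
$w$, and $|\nabla w|\le1$.

In case (i) of that proposition, $w(x,(1+|Q|)^\gamma t)+Q\cdot x$ is an
ancient solution. In case (ii), $w$ is an ancient solution for the exponent
zero. In both cases, Theorem~\ref{thm:liouville} gives $w=\xi\cdot x$ with
$|\xi|\le1$. Therefore $\nabla w_j\to\xi$ uniformly in $\Cyl_1$, which
contradicts the choice of $v_j$.
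\end{proof}

We now fix $\rho>0$ so small that
\begin{equation}\label{eq:rho}
 \rho\le4^{-\gamma}\rho_0,\qquad2\cdot4^\gamma\rho^{2s-1}\le1,\qquad
 (2\rho)^b\le\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:preserve}
Let $(v,Q)$ satisfy \eqref{eq:state}, and let $\xi$ be given by
Proposition~\ref{prop:improve}. Define $(w,Q')$ by \eqref{eq:scaling} with
$r=\rho$ and $H=1/2$. Then $(w,Q')$ satisfies \eqref{eq:state}.
\end{lemma}

\begin{proof}
Since $1+|Q|\le2+|Q+\xi|$, we have $\vartheta\le4^\gamma$. By
\eqref{eq:rho}, the rescaling maps $\Cyl_1$ into $\Cyl_{\rho_0}$. Hence
$|\nabla w|\le1$ in $\Cyl_1$, and \eqref{eq:scaled-class} gives
$w\in\Sol_{Q'}(1;\Cyl_1)$. Let $t\in(-1,0]$. If $|x|<1/\rho$, then
$|\nabla w|\le4$. If $|x|\ge1/\rho$, then
\[
 |\nabla w|\le8(2\rho|x|)^b+2\le2|x|^b+2\le4(1+|x|)^b. \qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
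Let $u\in\Sol_0(F;\Cyl_1)$ and $|u|\le M$. Take
$\chi\in C_c^\infty(B_{3/4})$ equal to one in $B_{11/16}$. By
Lemma~\ref{lem:lip} and \eqref{eq:cutoff}, there is $A=A(M,F)\ge1$ such
that
\[
 \chi u\in\Sol_0(A;\Cyl_{5/8}),\qquad
 |\nabla(\chi u)|\le A\quad\text{in }\R^n\times(-(3/4)^{2s},0].
\]
Fix $(x_0,t_0)\in\Cyl_{1/2}$ and put
\begin{equation}\label{eq:v0}
 v_0(x,t)=\frac8A\,(\chi u)\bigl(x_0+x/8,\ t_0+A^{-\gamma}8^{-2s}t\bigr).
\end{equation}
By \eqref{eq:scaled-class}, the pair $(v_0,0)$ satisfies \eqref{eq:state}.

We apply Lemma~\ref{lem:preserve} repeatedly. A composition of rescalings
\eqref{eq:scaling} is again of that form. Thus there are vectors $\xi_k$,
with $\xi_0=0$ and $|\xi_{k+1}-\xi_k|\le2^{-k}$, such that
\[
 v_k(x,t)=\frac{v_0(\rho^kx,\vartheta_k\rho^{2sk}t)-\xi_k\cdot\rho^kx}
 {2^{-k}\rho^k},\qquad Q_k=2^k\xi_k,
\]
satisfy \eqref{eq:state}, where $\vartheta_k=(2^{-k}+|\xi_k|)^{-\gamma}$.
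Since $|\xi_k|\le2$, we have $\vartheta_k\ge3^{-\gamma}$. The vectors
$\xi_k$ converge to a limit $\xi_\infty$, and
\[
 |\nabla v_0-\xi_\infty|\le3\cdot2^{-k}\qquad\text{in }
 B_{\rho^k}\times(-3^{-\gamma}\rho^{2sk},0].
\]
In particular, $u(\cdot,t_0)$ is differentiable at $x_0$, with gradient
$A\xi_\infty$. Define $\alpha_0$ by $\rho^{\alpha_0}=1/2$. This exponent
does not depend on $M$ or $F$. In the original variables,
\[
 |\nabla u-\nabla u(x_0,t_0)|\le Cr^{\alpha_0}\qquad\text{in }
 B_r(x_0)\times(t_0-r^{2s},t_0]
\]
for $0<r\le c$, where $c$ and $C$ depend also on $M$ and $F$. Given two
nearby points of $\Cyl_{1/2}$, we center this estimate at the later one.
For distant points we use Lemma~\ref{lem:lip}. This proves
\eqref{eq:estimate}.
\end{proof}

\section{The optimal exponent for the fractional Laplacian}
\label{sec:sharp}

In this section all functions are independent of time, $\gamma>0$, and
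$\I(q,\delta^2u)=-(-\Delta)^su$. This operator is unchanged by the
rescalings and limits used above.

\subsection{A Liouville theorem under a growth bound}

We use two known facts. First, let $0<\sigma<1$, and let $h\ge0$ be a
smooth function with $\int h(y)(1+|y|)^{-n-2\sigma}\dd y<\infty$ and
$(-\Delta)^\sigma h\le0$ in $\R^n$. Then
\begin{equation}\label{eq:mean}
 h(x)\le CR^{2\sigma}\int_{|y-x|>R}\frac{h(y)}{|y-x|^{n+2\sigma}}\dd y
 \qquad(x\in\R^n,\ R>0).
\end{equation}
Indeed, $h(x)$ is bounded by its Poisson integral for $B_\rho(x)$, whose
kernel at the center is $c\rho^{2\sigma}(|y-x|^2-\rho^2)^{-\sigma}|y-x|^{-n}$
\cite[Chapter~I]{La}. Averaging over $\rho\in(R,2R)$ gives \eqref{eq:mean}.
Second, a distributional solution of $(-\Delta)^sU=0$ in $\R^n$ with
$|U|\le C(1+|x|)^{\beta}$, $\beta<2s$, is a polynomial of degree at most
$\lfloor\beta\rfloor$ \cite[Theorem~2.1]{RS}.

\begin{proposition}\label{prop:growth}
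Let $0\le\alpha<2s-1$, and let $U\in C^1(\R^n)$ satisfy
$|\nabla U|\le C(1+|x|)^\alpha$. Suppose that $(-\Delta)^sU=0$ in the open
set $G=\{\nabla U\ne0\}$, in the viscosity sense. Then $U$ is affine.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $U$. In each ball compactly contained
in $G$, the function $U$ equals its Poisson integral by comparison. Thus
$U$ is smooth in $G$. Passing to the limit in difference quotients, we see
that each $w=\partial_iU$ satisfies $(-\Delta)^sw=0$ in $G$.

Put $\sigma=1-s$ and $\delta=2s-1-\alpha>0$. For $R\ge1$, let
$\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$,
and $\chi=1$ in $B_1$. We write $[\,\cdot\,]_m$ for the homogeneous
$H^m(\R^n)$ seminorm.

\emph{Step 1: an energy estimate for the derivatives.}
For $\eps>0$, the function $w_\eps=(w-\eps)_+$ is locally Lipschitz, and
$\chi_R^2w_\eps$ has compact support in $G$. It can therefore be used as a
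test function in the equation for $w$. Writing $Dv=v(x)-v(y)$, we have
\[
 Dw\;D(\chi_R^2w_\eps)\ge Dw_\eps\;D(\chi_R^2w_\eps)
 =|D(\chi_Rw_\eps)|^2-w_\eps(x)w_\eps(y)|D\chi_R|^2 .
\]
Consequently,
\[
 [\chi_Rw_\eps]_s^2\le C\iint\frac{|w(x)||w(y)||D\chi_R|^2}{|x-y|^{n+2s}}
 \dd x\dd y\le CR^{n+2\alpha-2s}.
\]
The same estimate holds for $(-w-\eps)_+$. Letting $\eps\to0$, we find that
$[\chi_Rw]_s\le CR^{n/2+\alpha-s}$, and that
\begin{equation}\label{eq:approx}
 \chi_R\partial_iU\ \text{ is a weak $H^s$ limit of Lipschitz functions
 with compact support in }G .
\end{equation}

\emph{Step 2: the function $g=(-\Delta)^sU$.}
Let $U_R=\chi_RU$. The function $U\nabla\chi_R$ is supported in $B_{2R}$,
is bounded by $CR^\alpha$, and has Lipschitz constant at most
$CR^{\alpha-1}$. Together with Step~1, this gives
\[
 [U_R]_{1+s}\le CR^{n/2+\alpha-s},\qquad
 \|U_R\|_{L^2}\le CR^{n/2+1+\alpha}.
\]
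Thus $g_R=(-\Delta)^sU_R$ belongs to $H^\sigma(\R^n)$, and interpolation
gives $\|g_R\|_{L^2}\le CR^{n/2-\delta}$. The distribution
$g=(-\Delta)^sU$ differs from $g_R$ in $B_R$ by a smooth function, and
$|g-g_R|\le CR^{-\delta}$ in $B_{R/2}$. Therefore
\begin{equation}\label{eq:decay}
 g\in H^\sigma_{\rm loc}(\R^n),\qquad g=0\ \text{ a.e. in }G,\qquad
 \fint_{B_R}|g|\le CR^{-\delta}\quad(R\ge1).
\end{equation}
These estimates also show that $g_R\to g$ in
$L^1((1+|x|)^{-n-2\sigma}dx)$. The Fourier transform gives
$(-\Delta)^\sigma g_R=-\Delta U_R$. Hence $(-\Delta)^\sigma g=-\Delta U$ in
the sense of distributions.

\emph{Step 3: the function $g$ vanishes.}
Let $\mathcal E$ be the bilinear form of $(-\Delta)^\sigma$. By Step~2 and
density, every $\varphi\in H^\sigma(\R^n)$ with compact support in $B_R$
satisfies
\[
 \mathcal E(g,\varphi)=-\sum_{i=1}^n
 \bigl\langle\partial_i(\chi_R\partial_iU),\varphi
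 \bigr\rangle_{H^{-\sigma},H^\sigma}.
\]
By \eqref{eq:approx}, the right side vanishes if $\varphi=0$ almost
everywhere in $G$.

Let $\Phi(\tau)=(1+\tau^2)^{1/2}-1$ and $0\le\zeta\in C_c^\infty(\R^n)$.
Since $\Phi'$ is Lipschitz and $\Phi'(0)=0$, \eqref{eq:decay} allows the
choice $\varphi=\zeta\Phi'(g)$. The convexity of $\Phi$ gives
$D\Phi(g)\,D\zeta\le Dg\,D(\zeta\Phi'(g))$. Hence
\[
 \mathcal E(\Phi(g),\zeta)\le\mathcal E\bigl(g,\zeta\Phi'(g)\bigr)=0 .
\]
Any mollification $h$ of $\Phi(g)$ therefore satisfies $h\ge0$ and
$(-\Delta)^\sigma h\le0$. Since $\Phi(g)\le|g|$, \eqref{eq:mean} and
\eqref{eq:decay} give $h(x)\le CR^{-\delta}$ for all large $R$. Thus $h=0$,
and so $g=0$. Now $(-\Delta)^sU=0$ in $\R^n$ and $1+\alpha<2s$, so $U$ is
affine.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\alpha=(2s-1)/(1+\gamma)$. We write $\osc_B\nabla v$ for the essential
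supremum of $|\nabla v(x)-\nabla v(y)|$ over $x,y\in B$. We claim that
\begin{equation}\label{eq:claim}
 \osc_{B_r}\nabla v\le Cr^\alpha\qquad(r>0)
\end{equation}
for every stationary $v\in\Sol_0(1;\Cyl_1)$ with $|\nabla v|\le1$ in
$\R^n$. This implies the estimate in the theorem. Indeed, we may divide $u$
by $\|u\|_{L^\infty}+\|f\|_{L^\infty}^{1/(1+\gamma)}$ and apply
\eqref{eq:claim} to the functions \eqref{eq:v0}, for all $x_0\in B_{1/2}$.

Suppose that \eqref{eq:claim} fails. Then there are such functions $v_j$
and radii $\varrho_j>0$ for which the finite numbers
\[
 S_j=\sup_{r\ge\varrho_j}r^{-\alpha}\osc_{B_r}\nabla v_j
\]
tend to infinity. Choose $r_j\ge\varrho_j$ with
$H_j:=\osc_{B_{r_j}}\nabla v_j\ge S_jr_j^\alpha/2$. Since $H_j\le2$, we
have $r_j\to0$. Let $\xi_j$ be the mean of $\nabla v_j$ over $B_{r_j}$, and
put
\[
 w_j(x)=\frac{v_j(r_jx)-v_j(0)-\xi_j\cdot r_jx}{r_jH_j},\qquad
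 Q_j=\frac{\xi_j}{H_j}.
\]
Then $\osc_{B_1}\nabla w_j=1$ and $|\nabla w_j|\le2(1+|x|)^\alpha$. By
\eqref{eq:scaled-class}, $w_j\in\Sol_{Q_j}(F_j;\Cyl_{1/r_j})$ with
\[
 F_j\le2^\gamma\,\frac{r_j^{2s-1}}{H_j^{1+\gamma}}
 \le2^\gamma\Bigl(\frac2{S_j}\Bigr)^{1+\gamma}\longrightarrow0 .
\]
Since $\alpha<2s-1$, Proposition~\ref{prop:compact} gives a subsequential
limit $w$. Let $U=w+Q\cdot x$ in case (i), and $U=w$ in case (ii). In
either case $U$ is a stationary ancient solution. By \eqref{eq:cutoff} and
Theorem~\ref{thm:main}, $U\in C^1(\R^n)$. A test function that touches $U$
in $\{\nabla U\ne0\}$ has nonzero gradient at the contact point, so
$(-\Delta)^sU=0$ in this set. By Proposition~\ref{prop:growth}, $w$ is
affine. The last assertion of Proposition~\ref{prop:compact} then gives
$\osc_{B_1}\nabla w_j\to0$. This contradiction proves \eqref{eq:claim}.

It remains to show that $\alpha$ is optimal. The function $|x|^{1+\alpha}$
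is convex and homogeneous of degree less than $2s$. Hence
$(-\Delta)^s|x|^{1+\alpha}=-c|x|^{1+\alpha-2s}$ for $x\ne0$, with $c>0$.
Let $u=\chi_2|x|^{1+\alpha}$. Since $\alpha\gamma+1+\alpha-2s=0$, the
function $f=|\nabla u|^\gamma(-\Delta)^su$ extends continuously to
$\overline B_1$, with $f(0)<0$. No test function touches $u$ from above at
the origin. One that touches from below has zero gradient there, and the
required inequality is $0\ge f(0)$. Thus $u$ is a bounded viscosity
solution in $B_1$, and $u\notin C^{1,\alpha'}(B_{1/2})$ for every
$\alpha'>\alpha$.
\end{proof}

\end{document}
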